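\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bp}{{\bf b}_\perp}
\newcommand{\Dp}{{\bf \Delta}_\perp}
\newcommand{\kp}{{\bf k}_\perp}
\newcommand{\qp}{{\bf q}_\perp}
\newcommand{\Qp}{{\bf Q}_\perp}
\newcommand{\as}{\alpha_s}
\newcommand{\MS}{\overline{\rm MS}}

\begin{document}

\title{Parton Distributions in the Transverse Plane\\ and Positivity in Renormalized QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I examine how much of the probabilistic interpretation of GPDs at $\xi=0$ survives renormalization. For every even spin, one scale independent combination of quark and gluon moments has a non-negative transverse density at all impact parameters, to all orders in $\as$. The $x$-dependent distributions of the pion, in contrast, turn negative at small impact parameter $b$, at every fixed scale and in every collinear factorization scheme. Their limit for $b\to0$ at the scale $\mu\sim b^{-\theta}$ is obtained in closed form, and it is non-negative if and only if $\theta\ge1$.
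\end{abstract}

\section{Motivation}
Much of the work on generalized parton distributions (GPDs) is driven by Burkardt's observation \cite{mb} (see also \cite{soper}) that their Fourier transform at $\xi=0$ is a joint density in momentum fraction and transverse position,
\begin{equation}
\fbox{GPDs at $\xi=0$}\quad\Leftrightarrow\quad
\fbox{$f(x,\bp)$}\quad\Leftrightarrow\quad \mbox{probability}.
\end{equation}
He concluded that $f\ge0$ for all $x$ and $\bp$, and this condition is commonly imposed in fits \cite{fits}.

However, the argument writes $f$ as the norm of a state, and renormalization subtracts from that norm. For ordinary parton distributions, $\MS$ positivity can fail at a low scale $\mu$ \cite{crs}, and it has been argued to hold once $\mu$ is large enough \cite{cfh}. For GPDs, Pobylitsa extended positivity to $\xi\ne0$ and showed that one-loop evolution preserves it \cite{pob1}. He also rederived it from the Compton amplitude at leading order \cite{pob2}. As he pointed out, that derivation requires $\mu\gg1/b$, where $b=|\bp|$, in line with the role of $1/\mu$ as a transverse resolution \cite{diehl}.

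This leaves two questions. Is there a positivity property that is exact for all $b$? And does $f$ really become negative when $\mu$ is below $1/b$, whatever scheme one chooses? We will find that the answer to the first is yes, for the nucleon as well as the pion (Secs.~3 and 6), and that the answer to the second is yes for the pion (Sec.~4).

Three standard tools are taken as given, and each is stated where it is used. They are the renormalization group, the dispersion relation and operator product expansion (OPE) for the Compton amplitude, and, in Sec.~4 only, collinear factorization of pion form factors at large $-t$. No truncation in $\as$ is made. Higher orders are either kept or shown to vanish in the limits that we take.

\section{Renormalized impact parameter distributions}
Let the initial and final hadron have mass $M$, the same $p^+$, the same light front (LF) spin state, and $\Dp={\bf p}'_\perp-{\bf p}_\perp$. For one quark flavor we consider
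\begin{equation}
F(x,\Dp;\mu)=\int\frac{dx^-}{4\pi}\,e^{ixp^+x^-}
\Big\langle p'\Big|\,\bar q\Big(\!-\frac{x^-}{2}\Big)\gamma^+q\Big(\frac{x^-}{2}\Big)\Big|p\Big\rangle ,
\end{equation}
with a gauge link understood, renormalized in the $\MS$ scheme. We write $F_q$ for the sum over quarks and antiquarks of all $n_f$ flavors, and $F_g$ for the gluon analog, normalized such that its forward limit is $g(x)$. For a pion, or a nucleon of definite helicity, $F_a=H_a(x,0,-\Dp^2)$. The impact parameter distributions and their moments are
\begin{equation}
f_a(x,\bp;\mu)=\int\frac{d^2\Dp}{(2\pi)^2}\,e^{i\Dp\cdot\bp}F_a(x,\Dp;\mu),
\qquad f_{a,N}=\int_0^1\!dx\,x^{N-1}f_a .
\end{equation}
Throughout, $N\ge2$ is even, so that the moments belong to local operators. We combine them into a column $f_N=(f_{q,N},f_{g,N})^T$ with $\|f_N\|=|f_{q,N}|+|f_{g,N}|$, and similarly for $F_N$ and $H_N$. Constants $C,c>0$ may depend on $N$.

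At $\xi=0$ the evolution does not depend on $\Dp$. In terms of
\begin{equation}
s(\mu_2,\mu_1)=\int_{\mu_1^2}^{\mu_2^2}\frac{d\mu^2}{\mu^2}\frac{\as(\mu)}{2\pi}
\simeq\frac{2}{\beta_0}\ln\frac{\ln\mu_2}{\ln\mu_1},\qquad \beta_0=11-\tfrac23n_f>0 ,
\label{s}
\end{equation}
it reads $df_N/ds=-[\Gamma_N+O(\as)]f_N$. Scales inside logarithms are in units of $\Lambda_{\rm QCD}$, and the error in (\ref{s}) is bounded and vanishes for $\mu_{1,2}\to\infty$. With $S_N=\sum_{j=1}^N1/j$, the entries of $\Gamma_N$ are \cite{gw}
\begin{align}
\Gamma_{qq}&=C_F\Big[2S_N-\frac32-\frac1{N(N+1)}\Big],\nonumber\\
\Gamma_{qg}&=-n_f\frac{N^2+N+2}{N(N+1)(N+2)},\qquad
\Gamma_{gq}=-C_F\frac{N^2+N+2}{(N-1)N(N+1)},\label{gamma}\\
\Gamma_{gg}&=2C_A\Big[S_N-\frac1{N(N-1)}-\frac1{(N+1)(N+2)}\Big]-\frac{\beta_0}2 .\nonumber
\end{align}
Since the off-diagonal entries are negative, there are two real eigenvalues $\lambda_N<\lambda_N'$, and the eigenvectors for $\lambda_N$ have positive components. The column sums vanish at $N=2$ and increase with $N$. Hence $\lambda_2=0$, and $\lambda_N>0$ for $N>2$. For large $N$,
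\begin{equation}
\lambda_N=2C_F\ln N+O(1),\qquad \lambda_N'=2C_A\ln N+O(1).
\label{largeN}
\end{equation}

Let $U_N(\mu_2,\mu_1)$ be the all-order evolution matrix, for scales above some fixed perturbative $\mu_0$. Asymptotic freedom gives $\int^\infty\as\,ds<\infty$. Gronwall's inequality in the eigenbasis of $\Gamma_N$ then yields, with $s=s(\mu_2,\mu_1)$,
\begin{gather}
\|U_N\|\le Ce^{-\lambda_Ns}\quad(s\ge0),\qquad
\|U_N\|\le Ce^{\lambda_N'|s|}\quad(s\le0),\label{Ubound}\\
U_N\to e^{-s\Gamma_N}\quad\mbox{for }\mu_{1,2}\to\infty\mbox{, uniformly for bounded }s.\label{Ulim}
\end{gather}

\section{The physical interpretation of $H(x,0,t)$ in QCD}
In this section the target is a nucleon or a charged pion. Each is the lightest state with its flavor quantum numbers.

\subsection{A density built from transition form factors}
Let $J^\mu=\bar q\gamma^\mu q$, and let $X$ be any hadronic state that $J^+$ can excite from the target. Its mass obeys $m_X\ge M$. By invariance under transverse boosts, the transition form factor
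\begin{equation}
G_X(\qp)=\frac{1}{2p^+}\langle X;p^+,{\bf p}_\perp+\qp|J^+(0)|p^+,{\bf p}_\perp\rangle
\end{equation}
is independent of ${\bf p}_\perp$. Its Fourier transform is a transition charge density, measured from the transverse center of momentum \cite{cv}. Below, $\sum_X$ runs over a complete set of internal states and over the flavor of the current.

Choose a smooth, real, even function $w(\kp)$ that vanishes for $|\kp|>\delta$ and has $\int d^2\kp\,w^2=1$. We use it as a window around a large momentum $\Qp$ of length $Q$ and azimuth $\varphi$, much as in a Husimi distribution \cite{hh}:
\begin{gather}
P(x,\bp;Q)=\int\frac{d\varphi}{2\pi}\sum_X\delta(x-x_X)
\left|\int\frac{d^2\kp}{2\pi}\,e^{i\kp\cdot\bp}\,w(\kp)\,G_X(\Qp+\kp)\right|^2,\label{P}\\
x_X=\frac{Q^2}{m_X^2-M^2+Q^2}\in(0,1].\nonumber
\end{gather}
Only conserved currents and physical states enter. Therefore $P$ is gauge invariant, needs no renormalization, and is non-negative for all $x$, $\bp$ and $Q$.

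\subsection{Connection with GPDs}
Take ${\bf p}'_\perp=-{\bf p}_\perp=\Dp/2$, $q^+=0$ and $\nu=p^+q^-$. Varying $\nu$ at fixed $\qp$ leaves $t$ and both photon virtualities unchanged. The flavor-summed connected Compton amplitude then obeys the dispersion relation
\begin{equation}
\frac{i}{(2p^+)^2}\!\int\! d^4y\,e^{iq\cdot y}\langle p'|TJ^+(\tfrac y2)J^+(-\tfrac y2)|p\rangle
=\sum_X\left[\frac{W_X(\qp)}{D_X-2\nu}+\frac{W_X(-\qp)}{D_X+2\nu}\right],
\label{disp}
\end{equation}
which is unsubtracted, as it is for the structure function $F_2$. Here
\begin{equation}
W_X(\qp)=G_X^*\big(\qp-\tfrac12\Dp\big)\,G_X\big(\qp+\tfrac12\Dp\big),\qquad
D_X=m_X^2-M^2+\qp^2-\tfrac14\Dp^2 .
\end{equation}

For large $\qp^2$ and bounded $\Dp$, the Taylor coefficients of (\ref{disp}) in $\nu$ are given by the OPE \cite{ope}. By longitudinal boost invariance, the coefficient of $\nu^{N-2}$ contains only operators with $N$ more plus than minus indices. Those of lowest dimension, $N+2$, are the twist-two operators, and all others are suppressed by powers of $|\qp|$. Total derivatives $\partial^+$ drop out because $\Delta^+=0$. Parity excludes the parton helicity operators, and quark transversity is suppressed by the quark mass. Thus, for any $\epsilon>0$ and uniformly for bounded $\Dp$,
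\begin{equation}
\sum_X\Big(\frac{\qp^2}{D_X}\Big)^{N-1}\frac{W_X(\qp)+W_X(-\qp)}2
={\cal C}_NF_N(\Dp;|\qp|)+{\cal T}_N+O(|\qp|^{-1+\epsilon}).
\label{ope}
\end{equation}
The row ${\cal C}_N=(1,0)+O(\as(|\qp|))$ contains the all-order Wilson coefficients of $F_2$. The term ${\cal T}_N$ comes from gluon transversity. It depends on the azimuth of $\qp$ through $e^{\pm2i\varphi_q}$, and on $|\qp|$ logarithmically.

Expanding the square in (\ref{P}) gives, with $\qp=\Qp+\kp$,
\begin{align}
P_N(\bp;Q)=\int\frac{d^2\Dp}{(2\pi)^2}\,e^{i\Dp\cdot\bp}&\int d^2\kp\,
w\big(\kp+\tfrac12\Dp\big)\,w\big(\kp-\tfrac12\Dp\big)\nonumber\\
\times&\int\frac{d\varphi}{2\pi}\sum_Xx_X^{N-1}\,\frac{W_X(\qp)+W_X(-\qp)}2 .
\label{PN}
\end{align}
The symmetrization is allowed because the weight is invariant under $(\Qp,\kp)\to(-\Qp,-\kp)$.

In (\ref{PN}) we have $|\kp|\le\delta$ and $|\Dp|\le2\delta$. Since $m_X\ge M$, it follows that
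\[
x_X=\frac{\qp^2}{D_X}\,[1+O(\delta/Q)]
\]
uniformly in $X$. Replacing $x_X$ by $\qp^2/D_X$ therefore costs at most $O(\delta/Q)\sum_Xx_X^{N-1}|W_X|$. By the Cauchy--Schwarz inequality and (\ref{ope}) at $\Dp=0$, this sum is bounded as $Q\to\infty$.

We may now insert (\ref{ope}) and replace $\qp$ by $\Qp$ on its right-hand side, again with an error $O(Q^{-1+\epsilon})$. The average over $\varphi$ removes ${\cal T}_N$. At fixed $\delta$, and uniformly in $\bp$, we obtain
\begin{equation}
P_N(\bp;Q)=\int d^2\bp'\,R(\bp-\bp')\,{\cal C}_Nf_N(\bp';Q)+O(Q^{-1+\epsilon}),
\label{match}
\end{equation}
where $R(\bp)=\big|\int\frac{d^2\kp}{2\pi}e^{i\kp\cdot\bp}w(\kp)\big|^2$ has unit integral and width of order $1/\delta$. The combination ${\cal C}_Nf_N$ is the quark distribution in the DIS scheme. In other words, {\bf at any fixed transverse resolution, the moments of the DIS scheme quark distribution are those of a non-negative density, to all orders in $\as$ and up to a power correction.}

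\subsection{Exact positivity}
Both the power correction and the smearing can be removed. Put $y=e^{\lambda_Ns(Q,\mu_0)}U_N(Q,\mu)v$, where $v$ is any fixed column. By (\ref{Ubound}), $y$ is bounded as $Q\to\infty$, and it obeys
\[
\frac{dy}{ds}=-(\Gamma_N-\lambda_N)\,y+O(\as).
\]
Its component along the eigenvector for $\lambda_N$ converges, because $\as$ is integrable in $s$. The other component tends to zero. Hence the row
\begin{equation}
\ell_N(\mu)=\lim_{Q\to\infty}e^{\lambda_Ns(Q,\mu_0)}\,(1,0)\,U_N(Q,\mu)
\label{ell}
\end{equation}
exists. For large $\mu$ the same estimates show that it is a positive multiple of
\begin{equation}
\big(1,\ c_N+O(\as(\mu))\big),\qquad c_N=\frac{\lambda_N-\Gamma_{qq}}{\Gamma_{gq}}>0 .
\label{cN}
\end{equation}
It is fixed by the anomalous dimensions alone, and $\ell_N(\mu)f_N(\bp;\mu)$ does not depend on $\mu$.

Now multiply (\ref{match}) by $e^{\lambda_Ns(Q,\mu_0)}$, which grows only like a power of $\ln Q$, and let $Q\to\infty$. The power correction disappears. So do the $O(\as)$ terms in ${\cal C}_N$, since $y$ is bounded. From $P_N\ge0$ we conclude that the convolution of $R$ with $\ell_Nf_N$ is non-negative.

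This holds for every window. Rescaling $w$ so that $\delta\to\infty$ turns $R$ into a delta function, and therefore
\begin{equation}
\Phi_N(\bp)\equiv\ell_N(\mu)\,f_N(\bp;\mu)\ \ge\ 0,\qquad N=2,4,6,\dots,
\label{exact}
\end{equation}
in the sense of distributions. Thus {\bf for every even $N$, the renormalization group invariant combination $\ell_NF_N$ of GPD moments is the Fourier transform of a non-negative density.} There is no correction in $\as$ or in powers, and no condition on $\mu b$.

The idea that the operator of lowest twist inherits the positivity of deep inelastic scattering goes back to Nachtmann \cite{nacht}. For $N=2$ one has $c_2=1$, and (\ref{exact}) is the known averaged null energy condition \cite{anec,hkt}, which has been applied to hadron form factors before (see \cite{eic}). Its higher-spin version was established for theories with an interacting ultraviolet fixed point \cite{hkt,cft}. Eq.~(\ref{exact}) is the counterpart in QCD, where the competing operators differ only by logarithms.

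\section{The center of the pion}
We now ask whether more than (\ref{exact}) can be true for all $b$. For the $\pi^+$ this can be decided, because the limit $b\to0$ is calculable. In this section $Q^2=-t$ and $\bar x=1-x$.

\subsection{GPDs at large momentum transfer}
For fixed $N$, and up to power corrections, $H_N(-Q^2;\mu=Q)$ is the convolution of a hard kernel with two distribution amplitudes. The kernel has an expansion in $\as(Q)$, and the amplitudes tend to $6x\bar x$ \cite{erbl}. The leading kernels were obtained in Ref.~\cite{hjy} for quarks and in Ref.~\cite{sty} for gluons. For $N=2$ the factorization has been carried through at the next order \cite{nlo}. With $f_\pi\approx130$ MeV,
\begin{gather}
H_N(-Q^2;Q)=\frac{2\as(Q)}{Q^2}\,\kappa\,C_F\,[\,h_N+o(1)\,],\qquad \kappa=6\pi f_\pi^2,\label{hard}\\
h_q(x)=4x^2\ln\frac{x}{\bar x}-2x,\qquad h_g(x)=\frac{2\,\bar x^2(1+2x)}{3x}.\label{h}
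\end{gather}

To fix the relative normalization, let us recover (\ref{h}) from LF wave functions. A tail $4\pi K/Q^2$ corresponds to a term $KL$ in position space, with $L=\ln(1/b^2)$. So we need the coefficient of $aL$, where $a=\as C_F/2\pi$. The $u\bar d$ wave function at zero separation is $\psi(x)=\sqrt\kappa\,x\bar x$.

Consider a quark, gluon and antiquark with fractions $x$, $u=y-x$ and $\bar y$. Let ${\bf r}_{1}$ and ${\bf r}_{2}$ be the positions of the gluon relative to the quark and the antiquark. The squares of the two emission amplitudes do not depend on the separation of the parent pair, so they produce no $L$. Their interference, summed over gluon helicities, contributes the probability
\begin{equation}
-2a\,\frac{dx\,dy}{u}\,\psi(x)\psi(y)\Big(\frac xy+\frac{\bar y}{\bar x}\Big)\,
\frac{{\bf r}_1\cdot{\bf r}_2}{{\bf r}_1^2\,{\bf r}_2^2}\,\frac{d^2{\bf r}_1\,d^2{\bf r}_2}{\pi}.
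\end{equation}
The gluon sits at $x{\bf r}_1+\bar y{\bf r}_2$ and the quark at $\bar y{\bf r}_2-\bar x{\bf r}_1$. Fixing these positions at $\bp$ turns the ${\bf r}$ integral into $-L/(x\bar y)$ and $L/(\bar x\bar y)$, respectively. For the gluon this gives
\[
h_g(u)=\frac2u\int_0^{1-u}dx\,(x\bar x+y\bar y),
\]
which agrees with (\ref{h}).

For the quark one must add gluon exchange, $2\psi(x)\bar x^{-2}\int dy\,V(x,y)\psi(y)$. Here $V=\frac xy\big(1+\frac1{y-x}\big)$ for $y>x$, and $V(x,y)=V(\bar x,\bar y)$ \cite{erbl}. The singularities at $y=x$ combine into a principal value, and the sum is
\begin{equation}
\frac{2\psi(x)}{\bar x}\,{\rm PV}\!\!\int_0^1dy\,\frac{\psi(y)}{\bar y}\Big(1+\frac1{x-y}\Big)
=\kappa\Big(2x^2\ln\frac x{\bar x}-x\Big).
\end{equation}
This is Eq.~(5) of Ref.~\cite{hjy} at $\xi=0$ (their $f_\pi$ is smaller by $\sqrt2$). The antiquark doubles it. The moments of (\ref{h}) are
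\begin{equation}
h_{q,N}=\frac{4S_{N+1}}{N+2}-\frac2{N+1},\qquad h_{g,N}=\frac4{(N-1)(N+1)(N+2)} .
\label{hN}
\end{equation}

\subsection{The density at the scale $1/b$}
Let $N\ge4$, so that $\lambda_N>0$. We split
\begin{equation}
f_N(b;1/b)=\frac1{4\pi}\int_0^\infty dQ^2\,J_0(Qb)\,H_N(-Q^2;1/b)
\label{hankel}
\end{equation}
into three regions and let $b\to0$.

The region $Q<\mu_0$ contributes at most $Ce^{-\lambda_Ns(1/b,\mu_0)}$, which tends to zero. In the other two regions we write $H_N(-Q^2;1/b)=U_N(1/b,Q)H_N(-Q^2;Q)$ and use (\ref{hard}).

For $Q>1/b$, Eq.~(\ref{Ubound}) gives $\|U_N\|\le C(Qb)^{\lambda_N'\as(1/b)/\pi}$, while $|J_0(Qb)|\le(Qb)^{-1/2}$. This region is therefore $O(\as(1/b))$.

In the middle region we integrate over $s=s(1/b,Q)$, which yields
\begin{equation}
\kappa C_F\int_0^{s(1/b,\mu_0)}ds\,J_0(Qb)\,U_N(1/b,Q)\,[\,h_N+o(1)\,].
\end{equation}
At fixed $s>0$ the limit $b\to0$ sends $Q\to\infty$ and $Qb\to0$. The integrand thus tends to $e^{-s\Gamma_N}h_N$, and it is bounded by $Ce^{-\lambda_Ns}$. By dominated convergence,
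\begin{equation}
\lim_{b\to0}f_N(b;1/b)=f_N^*\equiv\kappa\,C_F\,\Gamma_N^{-1}h_N .
\label{fstar}
\end{equation}

Since $h_q(x)$ changes sign, it is not obvious that (\ref{fstar}) describes a density. From (\ref{gamma}) and (\ref{hN}), however, one verifies the identity
\begin{equation}
C_F\,h_N=\Gamma_N\begin{pmatrix}\dfrac2{N+2}\\[2mm]0\end{pmatrix}
+C_F\begin{pmatrix}\dfrac1N\\[3mm]\dfrac2{N(N-1)}\end{pmatrix}.
\end{equation}
The two columns are the moments of $(2x^2,0)^T$ and $(1,2\bar x/x)^T$. Moreover, $e^{-s\Gamma_N}$ are the moments of the one-loop DGLAP evolution operator ${\cal E}(s)$, which preserves positivity for $s\ge0$ (see e.g.\ \cite{pob1}). Writing $\Gamma_N^{-1}=\int_0^\infty ds\,e^{-s\Gamma_N}$, we see that the $f_N^*$ are the moments of
\begin{equation}
\begin{pmatrix}f^*_q(x)\\ f^*_g(x)\end{pmatrix}
=6\pi f_\pi^2\left[\begin{pmatrix}2x^2\\0\end{pmatrix}
+C_F\int_0^\infty ds\;{\cal E}(s)\otimes\begin{pmatrix}1\\ 2\bar x/x\end{pmatrix}\right].
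\label{center}
\end{equation}
Hence {\bf at the center of the pion, resolved at the scale $1/b$, the quark and gluon distributions are non-negative and are determined by $f_\pi$ alone.} The first term is $2\psi^2/\bar x^2$, the contribution of the valence pair. The second is a parton cascade fed by a positive source.

\subsection{Other scales}
Next let $\mu$ vary with $b$ such that $\ln\mu/\ln(1/b)\to\theta$, with $0<\theta<\infty$. Eqs.~(\ref{s}), (\ref{Ulim}) and (\ref{fstar}) give, for $N\ge4$,
\begin{equation}
\lim_{b\to0}f_N(b;\mu)=e^{-s_\theta\Gamma_N}f_N^*,\qquad s_\theta=\frac2{\beta_0}\ln\theta .
\label{theta}
\end{equation}
For $\theta\ge1$ these are the moments of ${\cal E}(s_\theta)\otimes f^*\ge0$.

For $\theta<1$ the limit equals $\kappa C_F\,\chi(\Gamma_N)h_N$, with $\chi(z)=e^{|s_\theta|z}/z$. The formula for a function of a $2\times2$ matrix gives the gluon component
\begin{equation}
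[\chi(\Gamma_N)h_N]_g=\chi(\lambda_N)h_{g,N}+\frac{\chi(\lambda_N')-\chi(\lambda_N)}{\lambda_N'-\lambda_N}
\Big[\Gamma_{gq}h_{q,N}+(\Gamma_{gg}-\lambda_N)h_{g,N}\Big].
\end{equation}
For $N\to\infty$ we have $\Gamma_{gq}h_{q,N}\simeq-4C_F\ln N/N^2$ and $h_{g,N}\simeq4/N^3$. In addition, $\chi(\lambda_N)/\chi(\lambda_N')\to0$ by (\ref{largeN}), because $C_A>C_F$ and $s_\theta\neq0$. Therefore
\begin{equation}
[\chi(\Gamma_N)h_N]_g\simeq-\frac{2C_F}{C_A-C_F}\,\frac{\chi(\lambda_N')}{N^2}<0 .
\end{equation}
For each $\theta<1$ we can thus fix an $N$ such that $f_{g,N}(b;\mu)<0$ for all sufficiently small $b$. Note that (\ref{hard}) is needed only at this fixed $N$. We conclude that {\bf the limiting distribution at the scale $\mu\sim b^{-\theta}$ is non-negative if and only if $\theta\ge1$.}

\subsection{Fixed scale and arbitrary scheme}
Finally, keep $\mu$ fixed. For $N\ge4$ we have $U_N(1/b,\mu)f_N(b;\mu)\to f_N^*\ne0$, so (\ref{Ubound}) implies for small $b$
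\begin{equation}
\|f_N(b;\mu)\|\ge c\,\Big(\ln\frac1b\Big)^{d_N},\qquad d_N=\frac{2\lambda_N}{\beta_0}.
\label{lower}
\end{equation}
For $N=2$, Eqs.~(\ref{Ubound}) and (\ref{hard}) give $Q^2\|H_2(-Q^2;\mu)\|\le C(\ln Q)^{d-1}$ at large $Q$, where $d=2\lambda_2'/\beta_0>0$. In the Fourier integral, replacing $J_0(Qb)$ by a sharp cutoff at $Q=1/b$ changes the result only by $O\big((\ln\frac1b)^{d-1}\big)$. Hence
\begin{equation}
\|f_2(b;\mu)\|\le C\,\Big(\ln\frac1b\Big)^{d}.
\label{upper}
\end{equation}

A change of collinear factorization scheme, or of $\mu$, multiplies each $f_N$ by a finite invertible matrix that does not depend on $t$. Both bounds thus hold in every such scheme, with different constants. Let $f_a^-=\max(-f_a,0)$ be the negative part of $f_a$.\footnote{If $f_a$ is too singular in $x$ to be a measure, it is not non-negative in any case.} Since $x\le1$,
\begin{equation}
\|f_N\|\le\sum_a\int_0^1dx\,x\,|f_a|\le\|f_2\|+2\sum_a\int_0^1dx\,x\,f_a^- .
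\end{equation}
By (\ref{largeN}) the exponent $d_N$ can be made as large as we like, whereas $d$ is fixed. For every $k$ we therefore find
\begin{equation}
\Big(\ln\frac1b\Big)^{-k}\sum_a\int_0^1dx\,x\,f_a^-(x,b;\mu)\ \longrightarrow\ \infty\qquad(b\to0).
\label{nogo}
\end{equation}
Thus {\bf there is no collinear factorization scheme and no fixed scale at which the parton distributions of the pion are non-negative for all $x$ and $\bp$.}

\section{Discussion}
The origin of (\ref{nogo}) is simple. Partons at a small distance $b$ from the center are naturally counted at the scale $1/b$. Expressing them at a lower scale requires evolving backwards, which subtracts radiation that was never emitted. The condition that $\mu$ be at least of order $1/b$, which earlier derivations assumed \cite{pob2}, is thus necessary up to a factor $b^{o(1)}$. Several consequences and limitations are worth noting.

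\begin{itemize}
\item[1.] The violation already shows up in the $\MS$ momentum density of gluons. The total $A=H_{q,2}+H_{g,2}$ is scale independent, so the gluon share $r=H_{g,2}/A$ obeys
\[
\frac{dr}{ds}=-[\lambda_2'+O(\as)]\,r+\frac43C_F+O(\as),\qquad \lambda_2'=\frac{16+3n_f}{9}.
\]
Any fixed solution $\bar r(\mu)$ tends to $16/(16+3n_f)$. From (\ref{hN}), $h_2=(\frac76,\frac13)^T$, so $r$ at $\mu=Q$ tends to the smaller value $2/9$. Evolving down to fixed $\mu$ multiplies the negative difference $r-\bar r$ by a factor of order $(\ln Q)^d$. Hence the gluon gravitational form factor is negative at large $-t$, and
\begin{equation}
f_{g,2}(b;\mu)\le-c\,\Big(\ln\frac1b\Big)^{d}\qquad(b\to0).
\end{equation}
For $n_f=3$, $d=50/81$. A leading-logarithmic estimate with the asymptotic distribution amplitude puts the zero of the form factor at $\as(Q)/\as(\mu)=(47/72)^{81/50}\approx0.5$.

\item[2.] The pion provides an independent check of (\ref{exact}). Evaluating $\Phi_N$ at $\mu=1/b$ with (\ref{cN}) and (\ref{center}) shows that, for $N\ge4$, it is positive at small $b$ and grows like $(\ln\frac1b)^{d_N}$. On the other hand, $\Phi_2$ grows only like $\ln\ln\frac1b$, as the charge density does \cite{miller}. No choice of normalization therefore makes the $\Phi_N$ the moments of a non-negative distribution on $0<x\le1$. Exact positivity holds for each spin separately and cannot be carried over to each $x$.

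\item[3.] The inequalities of Ref.~\cite{pob1} contain $f\ge0$, so for the pion their full set holds at no scale. Likewise, a parameterization that is non-negative for all $b$ at its input scale cannot have the QCD behavior (\ref{hard}). These statements concern $-t\gg\mu^2$, and they do not rule out positivity as an approximation for $-t\ll\mu^2$. The constraint (\ref{exact}) can be imposed without such a restriction. For $N=4$ and $n_f=3$ it reads
\begin{equation}
f_{q,4}(\bp;\mu)+[\,0.14+O(\as(\mu))\,]\,f_{g,4}(\bp;\mu)\ge0 .
\end{equation}

\item[4.] Eqs.~(\ref{match}) and (\ref{theta}) are statements about moments. They do not establish positivity at each $x$ for finite $b$ and $\mu$. Nor has (\ref{nogo}) been shown for the nucleon. Its GPDs fall like $1/t^2$ up to logarithms \cite{hjy}, so each moment stays finite at $b=0$ and the argument of Sec.~4.4 does not apply.
\end{itemize}

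\section{Exact bounds on $E(x,0,t)$}
The spin state in Sec.~3 was arbitrary. For a nucleon polarized in the $x$ direction, in the LF helicity basis, one has\footnote{The first paper in Ref.~\cite{mb} has $M$ in place of $2M$. The factor used here follows from the helicity amplitudes given there and agrees with Ref.~\cite{mbE}.}
\begin{equation}
F_a(x,\Dp)=H_a(x,0,-\Dp^2)+\frac{i\Delta_y}{2M}\,E_a(x,0,-\Dp^2).
\end{equation}
Let $\hat H_N(t)=\ell_NH_N$ and $\hat E_N(t)=\ell_NE_N$ be the scale independent moments, and let $\Phi_N^H$ and $\Phi_N^E$ be their Fourier transforms. The bounds that Burkardt obtained from the parton picture \cite{mb,mbE} then have the following exact versions.

\begin{itemize}
\item[1.] Eq.~(\ref{exact}) becomes $\Phi_N^H+\frac1{2M}\partial_{b_y}\Phi_N^E\ge0$. The transverse direction of the spin is arbitrary, and so
\begin{equation}
\frac1{2M}\,\big|\nabla_{\bp}\Phi^E_N(\bp)\big|\le\Phi_N^H(\bp),\qquad N=2,4,6,\dots
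\label{Ebound}
\end{equation}
Thus {\bf $\hat E_N$ describes the sideways distortion of a true density in a transversely polarized nucleon, to all orders in $\as$ and at all impact parameters.}

\item[2.] Integration by parts gives $\hat E_N(0)=-\frac12\int d^2\bp\,\bp\cdot\nabla\Phi_N^E$. By (\ref{Ebound}), its modulus is at most $M\int d^2\bp\,b\,\Phi_N^H$. The Cauchy--Schwarz inequality and $\int d^2\bp\,b^2\,\Phi^H_N=4\hat H_N'(0)$ then yield
\begin{equation}
\hat E_N(0)^2\le4M^2\,\hat H_N(0)\,\frac{d\hat H_N}{dt}\bigg|_{t=0}.
\end{equation}
For $N=2$ the left-hand side is the square of the total anomalous gravitomagnetic moment, which vanishes. For $N\ge4$ this is a scale independent constraint on the form factors of local twist-two operators in the nucleon.
\end{itemize}

\end{document}
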